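\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Jung constants of $\ell_p^n$]
  {Sharp asymptotics for Jung constants of $\ell_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jung constant, Chebyshev radius, Hadamard matrix, Mazur map,
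  expander}

\begin{document}
\begin{abstract}
Let $1<p<2$, let $h$ be a multiple of four, and let $h\le n\le h+2$.
If a Hadamard matrix of order $h$ exists, we prove that $J(\ell_p^n)$
exceeds $2^{1/p-1}(1-1/h)^{1/p}$ by a quantity of exact order
$h^{-2-p/(p-1)}$.  If none exists and $h$ is large, then $J(\ell_p^n)$
falls short of this value by at least a constant times $h^{-3}$.
For $2<p<\infty$, we prove that $2^{-1/p}-J(\ell_p^n)$ has exact order
$1/n$.\end{abstract}
\maketitle

\section{Introduction}

The diameter and the Chebyshev radius of a nonempty bounded subset $F$
of real $\ell_p^n$ are
\[
 \diam F=\sup_{x,y\in F}\norm{x-y}_p,\qquad
 \rad F=\inf_{o\in\R^n}\sup_{x\in F}\norm{x-o}_p.
\]
The Jung constant $J(\ell_p^n)$ is the supremum of $\rad F/\diam F$ over
such sets of positive diameter.  For $1<p<2$, put $p'=p/(p-1)$ and
define $\Lambda_p(n)$ by
\[
 J(\ell_p^n)=2^{1/p-1}\Bigl(1-\frac1{\Lambda_p(n)}\Bigr)^{1/p}.
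\]
At $p=2$, Jung's theorem says that this parameter equals $n+1$.
For $p<2$ the behavior depends on $n$ modulo four.

\begin{theorem}\label{thm:main}
Let $1<p<2$.  There are constants $c,C>0$, depending only on $p$, such
that the following hold whenever $h$ is a positive multiple of four and
$h-1\le n\le h+2$.
\begin{enumerate}
\item[(a)] $\Lambda_p(n)\le h+Ch^{-p'}$.
\item[(b)] If a Hadamard matrix of order $h$ exists and $n\ge h$, then
$\Lambda_p(n)\ge h+ch^{-p'}$.
\item[(c)] If no Hadamard matrix of order $h$ exists and $h\ge C$, then
$\Lambda_p(n)\le h-c/h$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:large}
Let $2<p<\infty$.  There are constants $c,C>0$, depending only on $p$,
such that for every $n\ge1$,
\[
 2^{-1/p}-\frac Cn\le J(\ell_p^n)\le2^{-1/p}-\frac cn.
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we transfer the contact points to
Euclidean space, where their coordinates have almost constant moduli.
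Lemma~\ref{lem:signs} rounds their signs to vectors of length $h$.
The points then fall into exactly $h$ small clusters, and any excess of
$\Lambda_p(n)$ over $h$ is bounded in terms of the cluster diameters.
Section~\ref{sec:sharp} gives a matching example.  The sets needed for
Theorem~\ref{thm:large} are built from expanders in
Section~\ref{sec:large}.

\begin{corollary}\label{cor:formula}
Let $1<p<2$ and $h=4\lfloor(n+1)/4\rfloor$.  Hadamard matrices exist in
all sufficiently large orders divisible by four if and only if
\[
 J(\ell_p^n)=2^{1/p-1}(1-1/h)^{1/p}+o(n^{-3})\qquad(n\to\infty).
\]
Unconditionally, for $r\ge2$ and $n\in\{2^r,2^r+1,2^r+2\}$,
\[
 J(\ell_p^n)-2^{1/p-1}(1-2^{-r})^{1/p}\asymp n^{-2-p'},
\]
with constants depending only on $p$.
\end{corollary}

Pichugov~\cite{Pichugov} found the Jung constant
$\max(2^{1/p-1},2^{-1/p})$ of $L_p$.  Extending a theorem of
Dol'nikov~\cite{Dolnikov} for $p=1$, Ivanov and
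Pichugov~\cite{IvanovPichugov} proved that $\Lambda_p(n)\le n+1$, with
equality when a Hadamard matrix of order $n+1$ exists.  In the three
dimensions following $h-1$, their result places $\Lambda_p(n)$ between
$h$ and $n+1$.  For $p=1$, Ivanov conjectured that the Jung constant
keeps the value $1-1/h$ in these three dimensions; see the
survey~\cite[\S15]{AlimovTsarkov}.  Dimension $h$ is covered by
Dol'nikov's results, and Li~\cite{Li} recently proved the case of
dimension $h+1$.  Theorem~\ref{thm:main} shows that the exact analogue
of this conjecture fails for every $1<p<2$, and finds the order of the
failure.  As in~\cite{Li}, we combine a contact reduction with a parity
argument.  For $p>1$, however, the contact functionals are not sign
vectors, and the signs have to be extracted from them.

For $p>2$, the upper bound in Theorem~\ref{thm:large} is classical.
The standard basis gives a lower bound with error of order
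$n^{-1/(p-1)}$, and we know of no earlier construction with error of
order $1/n$.  We do not determine the best constants in either theorem.

\section{Contact reduction}

Throughout, $c$ and $C$ denote positive constants depending only on
$p$, and $|v|$ is the Euclidean norm.  The constant $J(\ell_p^n)$ is
nondecreasing in $n$, because coordinate projections are contractions.
By Helly's theorem, it can be computed from sets of at most $n+1$
points.  Until Section~\ref{sec:large} we assume $1<p<2$.

Let $\psi(a)=\sgn(a)|a|^{p/2}$ be the Mazur map, and put
\[
 \Delta(u,v)=
 \begin{cases}
 |u-v|^p\max(|u|,|v|)^{2-p},&uv\ge0,\\
 (|u|-|v|)^2,&uv<0.
 \end{cases}
\]
The function $\Delta$ is homogeneous of degree two, and
$\Delta(u,v)\ge(|u|-|v|)^2$.

\begin{lemma}\label{lem:twopoint}
If $u=\psi(a)$ and $v=\psi(b)$, then
$(u-v)^2+c\Delta(u,v)\le2^{2-p}|a-b|^p$.
\end{lemma}

\begin{proof}
Put $r=2/p\in(1,2)$.  If $u\ge v\ge0$, then
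$a-b=u^r-v^r\ge u^{r-1}(u-v)$.  Hence
$|a-b|^p\ge\Delta(u,v)\ge(u-v)^2$, and $c=2^{2-p}-1$ works.

For opposite signs we use a form of the classical two-point inequality.
By symmetry and scaling, take $u=1+t$ and $v=-(1-t)$ with $0\le t<1$.
The even binomial coefficients of $r$ are positive, so
$a-b=(1+t)^r+(1-t)^r\ge2+r(r-1)t^2$.  Bernoulli's inequality gives
\[
 2^{2-p}|a-b|^p\ge4+4(r-1)t^2=(u-v)^2+(r-1)\Delta(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contacts}
Let $F\subset\ell_p^n$ be finite and nonempty, with $\diam F\le1$.
There are $N\le n+1$ Euclidean unit vectors
$z_i=(z_{i0},\dots,z_{in})$, positive weights $\alpha_i$ with sum one,
and a number $\lambda\in[1,N]$ such that
\begin{gather}
 (\rad F)^p\le2^{1-p}(1-1/\lambda),\label{eq:radius}\\
 z_{i0}=\lambda^{-1/2},\qquad
 \sum_i\alpha_iz_{ij}=0\quad(j\ge1),\label{eq:balance}\\
 A_{il}:=\ip{z_i}{z_l}\ge c\sum_j\Delta(z_{ij},z_{lj})\ge0.
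 \label{eq:penalty}
\end{gather}
\end{lemma}

\begin{proof}
Apply $\psi$ to vectors coordinatewise.  For a probability vector
$\alpha$ on $F$, the equation $\sum_x\alpha_x\psi(x-o)=0$ has a unique
solution $o(\alpha)$, which is continuous in $\alpha$.  Associate with
$\alpha$ the set of probability vectors supported on the points of $F$
farthest from $o(\alpha)$.  Kakutani's theorem gives a fixed point of
this correspondence.  By Carath\'eodory's theorem we obtain a center
$o$, farthest points $x_1,\dots,x_N$ with $N\le n+1$, and positive
weights with $\sum_i\alpha_i\psi(x_i-o)=0$.

The vectors $u_i=2^{(p-1)/2}\psi(x_i-o)$ have a common length, and
$|u_i|^2\ge2^{p-1}(\rad F)^p$.  Lemma~\ref{lem:twopoint} gives
\[
 |u_i-u_l|^2+c\sum_j\Delta(u_{ij},u_{lj})\le2\norm{x_i-x_l}_p^p\le2.
\]
Therefore $2|u_1|^2=\sum_{i,l}\alpha_i\alpha_l|u_i-u_l|^2\le2(1-1/N)$.
Write $|u_1|^2=1-1/\lambda$ and put $z_i=(\lambda^{-1/2},u_i)$.
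Since $A_{il}=1-|u_i-u_l|^2/2$, all the assertions follow.
\end{proof}

In particular $\Lambda_p(n)\le n+1$, which is the bound of Ivanov and
Pichugov.

\section{A rounding lemma for sign vectors}

Let $h$ be a multiple of four, and let $W_0,\dots,W_{h+2}\in[0,1]$.
For $\tau\in\{-1,1\}^{h+3}$, put $y(\tau)=(\sqrt{W_j}\,\tau_j)_j$.
Given $\delta>0$, call $\tau$ and $\tau'$ \emph{compatible} if
$|\ip{y(\tau)}{y(\tau')}|\le\delta$.

\begin{lemma}\label{lem:signs}
There is an absolute constant $K$ with the following property.
Let $0<\delta,\kappa\le1/K$ and $\sum_jW_j\ge h-\delta$.  Let $\sigma$
be a random sign vector such that
\begin{equation}\label{eq:bessel}
 \E\ip{y(\sigma)}{v}^2\le\tfrac54|v|^2\qquad(v\in\R^{h+3}),
\end{equation}
and suppose that two independent copies of $\sigma$ are incompatible
with probability at most $\kappa^2$.  Call $\tau$ \emph{admissible} if
it is incompatible with $\sigma$ with probability at most $\kappa$.

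Then $\sum_jW_j\le h+\delta$.  There are orthonormal vectors
$v_1,\dots,v_h$ whose span $U$ satisfies $\dist(y(\tau),U)^2\le K$ for
every $\tau$.  To each admissible $\tau$ one can assign
$\hat\tau\in\{-1,1\}^h$ so that, for all admissible $\tau,\tau'$,
\begin{equation}\label{eq:round}
 \Bigl|y(\tau)-\sum_r\hat\tau_rv_r\Bigr|^2\le K\delta,\qquad
 \bigl|\ip{y(\tau)}{y(\tau')}-\ip{\hat\tau}{\hat\tau'}\bigr|\le K\delta.
\end{equation}
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute.  Put $\eps_j=1-W_j$
and $[\tau,\tau']=\sum_j\eps_j\tau_j\tau_j'$.  Write $W(B)$ and
$\eps(B)$ for sums over a set $B$ of coordinates.  The total
$\eps$-mass is at most $3+\delta$.

We use the normalization familiar from the maximal determinant
problem~\cite{Ehlich}.  Negating a sign vector does not affect the
hypotheses, and $h+3$ is odd.  We may therefore assume that every sign
vector considered has an even number of minus signs.  Then
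$\ip\tau{\tau'}\equiv3\pmod4$.  For a compatible pair,
$\ip\tau{\tau'}$ is within $\delta$ of $[\tau,\tau']$, so it equals $3$
or $-1$.  Call a compatible pair \emph{linked} in the first case.
Linked vectors differ on a set of $\eps$-mass at most $\delta$.

\smallskip
\noindent\emph{The exceptional coordinates.}
Among five pairwise compatible vectors, two are linked.  Otherwise
their sum $\xi$ would satisfy
$[\xi,\xi]\le5(3+\delta)+20(-1+\delta)<0$.  Five independent copies of
$\sigma$ are pairwise compatible with probability at least $1/2$.
Hence two copies are linked with probability at least $1/20$.
The existence of a linked pair gives $\sum_j\eps_j\ge3-\delta$, which
is the first assertion.

Choose $\tau^0$ so that the event $\mathcal L$ that $\sigma$ is linked
to $\tau^0$ has probability at least $1/20$.  Let $Y$ be the set of $j$
with $\Pr(\sigma_j\ne\tau^0_j\mid\mathcal L)\le1/4$.  Then
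$\eps(Y^c)\le4\delta$.  For $v=y(\tau^0)\mathbf1_Y$, the conditional
mean of $\ip{y(\sigma)}v$ on $\mathcal L$ is at least $W(Y)/2$.
Thus~\eqref{eq:bessel} gives $W(Y)\le100$, and
$|Y|=W(Y)+\eps(Y)\le104$.  Put $X=\{j\in Y:\eps_j>\delta\}$.  Then
$\eps(X^c)\le108\delta$, and linked vectors agree on $X$.

\smallskip
\noindent\emph{Patterns on $X$.}
Let $T$ be the set of $t\in\{-1,1\}^X$ with
$\Pr(\sigma|_X=t)>\kappa$.  For large $K$ we have
$\Pr(\sigma|_X\in T)\ge9/10$.  Let $T'$ be either $T$ or
$T\cup\{\tau|_X\}$, where $\tau$ is admissible.  Two distinct members
of $T'$ are restrictions of a compatible pair, and that pair is not
linked.  Consequently, with the form restricted to $X$,
\[
 [t,t]=3+O(\delta),\qquad [t,t']=-1+O(\delta)\quad(t\ne t'\text{ in }T').
\]
As before, $|T'|\le4$.  Put $j,j'\in X$ in the same $T'$-\emph{class}
if $t_jt_{j'}$ does not depend on $t\in T'$.  There are at most eight
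classes.

Each class has $\eps$-mass within $O(\delta)$ of an integer.  Indeed,
for $|T'|=1,2,3$ the displayed products determine the masses, up to
$O(\delta)$, as $(3)$, $(1,2)$, and $(0,1,1,1)$, respectively.  For
$|T'|=4$, the sum $\xi$ of the patterns has $[\xi,\xi]=O(\delta)$.
The coordinates with $\xi_j\ne0$ therefore have mass $O(\delta)$.
The other three classes are distinguished by any three patterns, and
have mass $1+O(\delta)$.  Since $W(B)=|B|-\eps(B)$, the $W$-mass of
each class is also within $O(\delta)$ of an integer.

\smallskip
\noindent\emph{Rounding.}
Fix $t\in T$ and extend it by ones outside $X$.  On a $T$-class $B$,
we have $\sigma=\pm t$ with probability at least $9/10$.  Taking
$v=y(t)\mathbf1_B$ in~\eqref{eq:bessel} gives $W(B)<1.4$.  Hence $W(B)$
is $O(\delta)$ or $1+O(\delta)$.  Call the classes of the second kind,
and the singletons outside $X$, \emph{blocks}.  The sum of $|W(B)-1|$
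over all blocks is $O(\delta)$, and the remaining coordinates have
$W$-mass $O(\delta)$.  Since $\sum_jW_j=h+O(\delta)$, there are exactly
$h$ blocks $B_1,\dots,B_h$.  Let $v_r$ be the unit vector in the
direction of $y(t)\mathbf1_{B_r}$.  Their span contains all coordinate
vectors outside $X$, so $\dist(y(\tau),U)^2\le104$.

Let $\tau$ be admissible.  For $T'=T\cup\{\tau|_X\}$, a $T$-class
splits into the part where $\tau=t$ and the part where $\tau=-t$.
Both parts have $W$-mass within $O(\delta)$ of an integer, so one has
$W$-mass $O(\delta)$.  There are thus signs $\hat\tau_r$ such that
$\tau=\hat\tau_rt$ on each $B_r$, outside a set of total $W$-mass
$O(\delta)$.  Both estimates in~\eqref{eq:round} follow.
\end{proof}

\section{Coordinate moduli and signs}\label{sec:moduli}

Let $h$ be a multiple of four, large in terms of $p$.  Fix the data of
Lemma~\ref{lem:contacts} with $n=h+2$, and assume that
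\begin{equation}\label{eq:standing}
 \lambda\ge h-1/h.
\end{equation}
The symbol $o(1)$ refers to $h\to\infty$, uniformly over such data.
Expectations are over independent indices $l,l'$ with law $\alpha$,
and $\E[Z;\mathcal A]$ means $\E(Z\mathbf1_{\mathcal A})$.

Put $\beta_i=\lambda\alpha_i$.  By~\eqref{eq:balance},
\begin{equation}\label{eq:stochastic}
 \sum_l\beta_lA_{il}=1.
\end{equation}
Hence $\beta_i\le1$ and $\sum_i(1-\beta_i)=N-\lambda\le4$.  The operator
$P=\sum_i\beta_iz_iz_i^{\mathsf T}$ has the same nonzero eigenvalues as
the stochastic matrix $(A_{il}\beta_l)$.  Thus $0\le P\le I$ and
$\tr P=\lambda$.

Write $i\sim l$ if $A_{il}>9/10$, and put
\[
 \omega_i=\sum_{l\not\sim i}\beta_lA_{il},\qquad
 \Omega=\sum_i\omega_i.
\]
Equation~\eqref{eq:stochastic} gives $\sum_{l\sim i}\beta_l\le10/9$
and $\omega_i\le1-\beta_i$.  In particular $\Omega\le4$.

Let $\sigma_{ij}$ be the sign of $z_{ij}$, taken to be $1$ at zero.
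Define
\[
 \mu_j=\E|z_{lj}|,\quad W_j=\lambda\mu_j^2,\quad
 e_{ij}=|z_{ij}|-\mu_j,\quad f_{ij}=\sigma_{ij}e_{ij},\quad
 V=\E|e_l|^2.
\]
We have $W_j\le P_{jj}\le1$ and $\sum_jW_j=\lambda(1-V)$.  With
$y_i=y(\sigma_i)$, we also have $\sqrt\lambda z_i=y_i+\sqrt\lambda f_i$,
and therefore
\begin{equation}\label{eq:expand}
 \lambda A_{il}=\ip{y_i}{y_l}+\sqrt\lambda\ip{f_i}{y_l}
   +\sqrt\lambda\ip{y_i}{f_l}+\lambda\ip{f_i}{f_l}.
\end{equation}
Finally, measure the imbalance of the signs by
\[
 s_j=\E\sigma_{lj}\quad(j\ge1),\qquad \rho=\sum_{j\ge1}W_j|s_j|.
\]

\begin{lemma}\label{lem:flat}
The random vector $\sigma_l$ satisfies~\eqref{eq:bessel}, and
\begin{gather}
 V\le C\Omega/h^2,\qquad |e_i|^2\le C\Omega/h,\qquad
 \sum_{j\ge1}W_js_j^2\le C\Omega/h,\label{eq:flat}\\
 \E\bigl[|\ip{y_l}{y_{l'}}|;\,l\not\sim l'\bigr]\le Ch^{-1/2}.
 \label{eq:typical}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:penalty}, $|e_i-e_l|^2\le CA_{il}$.  Since $\E e_l=0$,
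\[
 2V=\E|e_l-e_{l'}|^2
 \le C\Omega/\lambda^2+4\E\bigl[|e_l|^2;\,l\sim l'\bigr]
 \le C\Omega/h^2+CV/h.
\]
This bounds $V$.  Averaging $|e_i|^2\le2|e_i-e_l|^2+2|e_l|^2$ over
$l\not\sim i$ gives $|e_i|^2\le C(\omega_i/h+V)$.  For $j\ge1$,
equation~\eqref{eq:balance} gives $\mu_js_j=-\E f_{lj}$, so
$\sum_{j\ge1}W_js_j^2\le\lambda V$.  This proves~\eqref{eq:flat}.

Since $\lambda\E\ip{z_l}v^2=\ip{Pv}v\le|v|^2$, we have
$\E\ip{y_l}v^2\le(1+\sqrt{\lambda V})^2|v|^2$.  This
proves~\eqref{eq:bessel}.  By~\eqref{eq:expand}, the left side
of~\eqref{eq:typical} is at most
$\Omega/\lambda+C\sqrt{\lambda V}+\lambda V$.
\end{proof}

We need a version of~\eqref{eq:typical} for each individual index,
however small its weight.  The exponent $1/p$ in it comes from the first
case in the definition of $\Delta$.

\begin{lemma}\label{lem:row}
For every $i$,
\[
 \E\bigl[|\ip{y_i}{y_l}|;\,l\not\sim i\bigr]\le C(\Omega^{1/p}+\rho).
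\]
\end{lemma}

\begin{proof}
Put $\eta_{ij}=\lambda\mu_je_{ij}$ and
$d_{ij}=\sum_{l\not\sim i}\beta_l\Delta(z_{ij},z_{lj})$.  Then
$\eta_{i0}=0$ and $\sum_jd_{ij}\le C\omega_i$.  We claim that for
$j\ge1$,
\begin{equation}\label{eq:pointwise}
 |\eta_{ij}|\le C\Bigl(d_{ij}^{1/p}+W_j|s_j|+\lambda e_{ij}^2
   +\E\bigl[|\eta_{ij}|+|\eta_{lj}|;\,l\sim i\bigr]\Bigr).
\end{equation}
If $|s_j|>1/2$, use $2|\eta_{ij}|\le W_j+\lambda e_{ij}^2$.
If $|e_{ij}|\ge\mu_j/2$, use $|\eta_{ij}|\le2\lambda e_{ij}^2$.

In the remaining case, the event
$\mathcal A=\{\sigma_{lj}=\sigma_{ij}\}$ has probability at least
$1/4$.  By~\eqref{eq:balance}, the conditional mean of $|z_{lj}|$ on
$\mathcal A$ is $\mu_j/(1+\sigma_{ij}s_j)$.  Therefore
\[
 |\eta_{ij}|\le2W_j|s_j|
   +4\E\bigl[\lambda\mu_j|z_{ij}-z_{lj}|;\,\mathcal A\bigr].
\]
On $\mathcal A$, the quantity being averaged equals
$|\eta_{ij}-\eta_{lj}|$.  Since $|z_{ij}|>\mu_j/2$, it is also at most
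\[
 2W_j^{1/p'}\bigl(\lambda\Delta(z_{ij},z_{lj})\bigr)^{1/p}.
\]
Use the first expression for $l\sim i$.  For $l\not\sim i$, use the
second together with Jensen's inequality.  This
proves~\eqref{eq:pointwise}.

Let $M_2=\max_i|\eta_i|$ and $M_1=\E\norm{\eta_l}_1$.  Take Euclidean
norms in~\eqref{eq:pointwise}, using $|v|\le\norm v_p$.  Next sum it
over $j$ and average over $i$, using H\"older's inequality, the bound
$\E\omega_l\le\Omega/\lambda$, and the symmetry of $\sim$.  We obtain
\begin{align*}
 M_2&\le C\bigl(\Omega^{1/p}+\rho+\Omega+M_2/h\bigr),\\
 M_1&\le C\bigl(h^{1/p'}(\Omega/h)^{1/p}+\rho+\Omega/h+M_1/h\bigr).
\end{align*}
As $p<2$ and $\Omega\le4$, it follows that
$M_1+M_2\le C(\Omega^{1/p}+\rho)$.

At most eight coordinates have $W_j<1/2$, because
$\sum_j(1-W_j)\le4$.  Hence~\eqref{eq:bessel} implies
$\E\ip{\sigma_l}v^2\le C|v|^2$ for all $v$.  The last three terms
of~\eqref{eq:expand} thus have mean absolute values at most $CM_2$,
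$M_1$, and $C\Omega$, respectively.  Finally,
$\E[\lambda A_{il};\,l\not\sim i]=\omega_i\le\Omega$.
\end{proof}

If $\Pi$ is the orthogonal projection onto an $h$-dimensional subspace
$U$, then
\begin{equation}\label{eq:trace}
 \tr(I-\Pi)P=\lambda\E\dist(z_l,U)^2,\qquad
 \tr\Pi(I-P)=h-\lambda+\tr(I-\Pi)P.
\end{equation}

\begin{lemma}\label{lem:small}
The quantities $\lambda-h$, $\Omega$, and $\rho$ are all $o(1)$.
\end{lemma}

\begin{proof}
We have $\Pr(l\sim l')\le C/h$.  By Lemma~\ref{lem:flat} and Markov's
inequality, Lemma~\ref{lem:signs} applies to $\sigma_l$ with
$\delta=h^{-1/4}$ and $\kappa=h^{-1/9}$.  It gives
$\lambda(1-V)\le h+\delta$, so $\lambda=h+o(1)$.  The vector $\sigma_l$
is admissible with probability at least $1-\kappa$.  For the resulting
subspace $U$,
\[
 \lambda\E\dist(z_l,U)^2\le2K(\delta+\kappa)+2\lambda V=o(1).
\]
Both traces in~\eqref{eq:trace} are therefore $o(1)$.

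Put $Q=I-P$.  By~\eqref{eq:stochastic},
\[
 \Gamma_i:=\ip{Qz_i}{z_i}=\sum_l\beta_lA_{il}(1-A_{il})\ge\omega_i/10.
\]
Since $PQ\le Q$ and $PQ\le P$, we have
\[
 \sum_i\beta_i\Gamma_i=\tr PQ\le\tr\Pi Q+\tr(I-\Pi)P=o(1).
\]
For each individual index,
\[
 \Gamma_i\le2\tr\Pi Q+2\dist(z_i,U)^2\le2\tr\Pi Q+C/h=o(1).
\]
At most eight indices have $\beta_i<1/2$.  The last two displays
consequently give $\Omega=o(1)$.  By~\eqref{eq:flat} and the
Cauchy--Schwarz inequality, $\rho\le C\sqrt\Omega=o(1)$.
\end{proof}

\section{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(c)}]
By monotonicity, take $n=h+2$.  Bounded values of $h$ are covered by
$\Lambda_p(n)\le n+1$, after enlarging $C$.  In view
of~\eqref{eq:radius}, it is enough to bound $\lambda$ in
Lemma~\ref{lem:contacts}.  We may assume~\eqref{eq:standing} and use the
notation of Section~\ref{sec:moduli}.

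Put $\kappa=1/K$ and
\begin{equation}\label{eq:delta}
 \delta=L\bigl(\Omega^{1/p}+\rho+|\lambda-h|+h^{-p'}\bigr).
\end{equation}
Fix $L$ large in terms of $p$.  Then $\sum_jW_j\ge h-\delta$.
By Lemma~\ref{lem:row}, every $\sigma_i$ is incompatible with
$\sigma_l$ with probability at most $\kappa^2$.  Also $\delta=o(1)$ by
Lemma~\ref{lem:small}.  Lemma~\ref{lem:signs} therefore applies again,
and now every $\sigma_i$ is admissible.  Together with
\eqref{eq:flat} and Lemma~\ref{lem:row}, it gives
\begin{equation}\label{eq:hats}
 \Bigl|\sqrt\lambda z_i-\sum_r\hat\sigma_{ir}v_r\Bigr|^2\le C\delta,
 \qquad
 \E\bigl[|\ip{\hat\sigma_i}{\hat\sigma_l}|;\,l\not\sim i\bigr]\le C\delta.
\end{equation}
By~\eqref{eq:trace}, the new subspace $U$ has $\tr\Pi(I-P)=o(1)$.
Thus $\ip{Pv}v\ge(1-o(1))|v|^2$ for $v\in U$.  The first estimate
in~\eqref{eq:hats} now implies
\begin{equation}\label{eq:isotropy}
 \E\ip{\hat\sigma_l}a^2\ge\tfrac12|a|^2\qquad(a\in\R^h).
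\end{equation}

\smallskip
\noindent\emph{Clusters.}
Suppose $i\sim k$.  Put $a=(\hat\sigma_i-\hat\sigma_k)/2$ and
$d=|a|^2$, so that $|\ip{\hat\sigma_l}a|\le d$ for all $l$.  Since
$|z_i-z_k|^2<1/5$, equation~\eqref{eq:hats} gives $d\le\lambda/19$.
The indices with $l\sim i$ or $l\sim k$ contribute at most
$20d^2/(9\lambda)\le d/8$ to the left side of~\eqref{eq:isotropy}.
By~\eqref{eq:hats}, the others contribute at most $C\delta d$.
Hence $d=0$.  Conversely, if $\hat\sigma_i=\hat\sigma_k$, then
\eqref{eq:hats} gives
\begin{equation}\label{eq:close}
 1-A_{ik}=\tfrac12|z_i-z_k|^2\le C\delta/h.
\end{equation}
So $\sim$ is an equivalence relation.  Call its classes
\emph{clusters}.

The weight $b_{\mathcal C}=\sum_{k\in\mathcal C}\beta_k$ of a cluster is
at most $10/9$.  Since $\sum_i(1-\beta_i)\le4$, at most nine indices lie
in clusters that are not singletons.  For $i\in\mathcal C$,
equation~\eqref{eq:stochastic} reads
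\[
 b_{\mathcal C}=1-\omega_i+\sum_{k\in\mathcal C}\beta_k(1-A_{ik}).
\]
In each cluster, choose $i$ with $\omega_i$ largest.  The chosen values
have a sum $\Omega'$ between $\Omega/9$ and $\Omega$.  If there are $M$
clusters, summation and~\eqref{eq:close} give
$\lambda=M-\Omega'+O(\delta/h)$.  Lemma~\ref{lem:small} forces $M=h$.
Consequently
\begin{equation}\label{eq:count}
 \lambda-h+\Omega/9\le C\delta/h,\qquad
 \theta:=\sum_{\mathcal C}|b_{\mathcal C}-1|\le\Omega+C\delta/h.
\end{equation}

\smallskip
\noindent\emph{The imbalance.}
Suppose that the sign in coordinate $j\ge1$ is constant on each
cluster.  Then $\lambda s_j=\sum_l\beta_l\sigma_{lj}$ is within
$\theta\le1/2$ of an integer.  Hence
$|s_j|\le\theta/\lambda+2\lambda s_j^2$.  By~\eqref{eq:flat}, these
coordinates contribute at most $\theta+C\Omega$ to $\rho$.

For $i\sim k$, the coordinates where $\sigma_i$ and $\sigma_k$ differ
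have $W$-mass $(\ip{y_i}{y_i}-\ip{y_i}{y_k})/2\le K\delta$,
by~\eqref{eq:round}.  All the remaining coordinates therefore have total
$W$-mass at most $C\delta$.  By~\eqref{eq:flat}, they contribute at most
$C\sqrt{\delta\Omega/h}$ to $\rho$.  Thus
$\rho\le C\Omega+C\delta/\sqrt h$.  Substituting this
in~\eqref{eq:delta} and absorbing the last term gives
\[
 \delta\le C\bigl(\Omega^{1/p}+|\lambda-h|+h^{-p'}\bigr).
\]

\smallskip
\noindent\emph{Conclusion.}
Insert this bound in~\eqref{eq:count}.  By Young's inequality, the
resulting term $C\Omega^{1/p}/h$ is at most $\Omega/18$ plus a constant
times $h^{-p'}$.  Therefore
\begin{equation}\label{eq:final}
 \lambda-h+\Omega/18\le C|\lambda-h|/h+Ch^{-p'}.
\end{equation}
For large $h$ this gives $\lambda\le h+Ch^{-p'}$, proving (a).

For (c), suppose $\lambda\ge h-\gamma/h$ with $0<\gamma\le1$.
Then~\eqref{eq:final} gives $h\Omega\le C\gamma+o(1)$.  Each cluster has
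weight $1+o(1)$ and at most nine members, so it has a representative
with $\beta_l\ge1/10$.  Two distinct representatives satisfy
$A_{il}\le10\Omega$.  By \eqref{eq:round}, \eqref{eq:expand},
and~\eqref{eq:flat},
\[
 |\ip{\hat\sigma_i}{\hat\sigma_l}|
 \le C\bigl(h\Omega+\sqrt{h\Omega}+\delta\bigr).
\]
The right side is less than one when $\gamma$ is small and $h$ is
large, both in terms of $p$.  The left side is an integer, so it
vanishes.  The $h$ representatives thus supply the rows of a Hadamard
matrix of order $h$.  This proves (c).
\end{proof}

\section{Hadamard matrices and sharpness}\label{sec:sharp}

We split one coordinate of the Hadamard simplex into a large part and a
small part.  This makes room for one more point, slightly outside the
smallest enclosing ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
It suffices to treat $n=h$.  Take a Hadamard matrix whose first row and
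first column consist of ones.  Remove that column, and denote the
remaining entries by $H_{lj}$, where $1\le l\le h$ and $1\le j\le h-1$.
For small $t>0$, put $a=(1-t)^{1/p}$ and
\[
 x_l=(aH_{l1},H_{l2},\dots,H_{l,h-1},t^{1/p}H_{l1})\in\R^h.
\]
Then $\norm{x_l}_p^p=h-1$, and $\norm{x_l-x_k}_p^p=2^{p-1}h$ for
$l\ne k$.  Add the point
\[
 x_0=(b,1-s,\dots,1-s,-t^{1/p}),
\]
where $b$ and $s$ are defined by
\[
 (b+a)^p=2^p\Bigl(1+t-\frac{2t}h\Bigr),\qquad
 \frac h2\bigl(2^p-(2-s)^p\bigr)=2^pt+Lt^p.
\]
Here $L$ is a constant to be chosen.  If $Lt^{p-1}\le1$, then
$0<b-a\le Ct$ and $0<s\le Ct/h$, with $C$ independent of $L$.
For $l\ge2$, counting signs gives
\[
 \norm{x_0-x_l}_p^p-2^{p-1}h=
 \begin{cases}
 -Lt^p+(h/2-2)s^p+(b-a)^p,&H_{l1}=1,\\
 -(1-2/h)Lt^p+(h/2-1)s^p,&H_{l1}=-1.
 \end{cases}
\]
Fix $L$, depending only on $p$, so that both expressions are
nonpositive.  Also $\norm{x_0-x_1}_p^p\le Ct$.  For small $t$, the set
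$F=\{x_0,\dots,x_h\}$ therefore has $(\diam F)^p=2^{p-1}h$.

Taylor expansion gives $ps=4t/h+O(t^p/h)$ and
$b^p=1+3t-4t/h+O(t^2)$, uniformly in $h$.  Hence
\[
 \norm{x_0}_p^p=(h-2)(1-s)^p+b^p+t=h-1+\frac{4t}h+O(t^p).
\]
Take $t=\gamma h^{-1/(p-1)}$, with $\gamma$ small in terms of $p$.
Then $t^p=\gamma^{p-1}t/h$, and $\norm{x_0}_p^p\ge h-1+3t/h$.

For $0<\theta<1$, give $x_0$ weight $\alpha_0=\theta/h$, give $x_1$
weight $\alpha_1=(1-\theta)/h$, and give all other points weight $1/h$.
If $|\xi_l|\le2$ for all $l$, the function
$\varphi(o)=\sum_l\alpha_l|\xi_l-o|^p$ attains its minimum in $[-2,2]$.
There $\varphi'$ is absolutely continuous and
$\varphi''\ge p(p-1)4^{p-2}$ almost everywhere.  Thus
\[
 \min\varphi\ge\varphi(0)-C\varphi'(0)^2.
\]
Apply this to each coordinate, after dividing the last by $t^{1/p}$.
The columns of $H$ have sum zero.  So $\varphi'(0)$ is $O(\theta t/h)$
in the first coordinate, $O(\theta t/h^2)$ in the next $h-2$, and
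$O(\theta/h)$ in the rescaled last coordinate.  For every $o\in\R^h$,
it follows that
\[
 \sum_l\alpha_l\norm{x_l-o}_p^p
 \ge h-1+\frac{3\theta t}{h^2}-\frac{C\theta^2t}{h^2}.
\]
A small fixed $\theta$ gives $(\rad F)^p\ge h-1+\theta t/h^2$.
Therefore $1/h-1/\Lambda_p(h)\ge\theta t/h^3$, and
\[
 \Lambda_p(h)-h\ge\theta t/h=\theta\gamma h^{-p'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
The function $\lambda\mapsto2^{1/p-1}(1-1/\lambda)^{1/p}$ is increasing,
and its derivative has order $h^{-2}$ on $[h-1,h+3]$.  If a Hadamard
matrix of order $h$ exists, then $\Lambda_p(h-1)=h$
by~\cite{IvanovPichugov}.  Parts (a) and (b) of Theorem~\ref{thm:main}
show that the error in the stated formula has order $h^{-2-p'}$ in the
next three dimensions.  If no such matrix exists and $h$ is large,
part (c) shows that the error is at least $ch^{-3}$ in absolute value.
This proves the equivalence.  Sylvester's matrices of order $2^r$ give
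the last assertion.
\end{proof}

\section{The case $p>2$}\label{sec:large}

Fix $2<p<\infty$ and put $q=\min(2,p/2)$, so that $1<q\le p-1$.
Our starting set consists of the rows of the oriented incidence matrix
of an expander.  Adjacent vertices are too far apart, and we spread the
excess evenly over all pairs by adding a small flow to each row.
Brouwer's theorem was used earlier to equalize distances in normed
spaces, for example in~\cite{Brass,SwanepoelVilla}.

\subsection{An equilateral orbit}

Let $D_i$ be the diagonal $3\times3$ matrix with entry $1$ in position
$i$ and $-1$ in the other two positions.  Let $E_{ij}$ be the elementary
matrices.  The nine involutions $D_i$ and $D_iE_{ij}$, $i\ne j$,
generate $\mathrm{SL}_3(\Z)$, and they remain distinct and nontrivial
modulo three.  For $a\ge1$, let $S_0$ be their image in
$G_0=\mathrm{SL}_3(\Z/3^a\Z)$.  By Kazhdan's property~(T), there is
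$\gamma\in(0,1)$, independent of $a$, such that averaging over $S_0$ has
spectrum in $[-1,1-\gamma]$ on mean-zero functions on $G_0$; see
\cite[Chapter~3]{Lubotzky}.

For $b\ge1$, put
\[
 G=G_0\times(\Z/2\Z)^b,\qquad S=S_0\times(\Z/2\Z)^b,\qquad r=|S|.
\]
The elements of $S$ are involutions.  The operator
$Mu(g)=r^{-1}\sum_{s\in S}u(gs)$ has the same spectral bound, since its
additional eigenvalues are zero.  Norms of functions on $G$ are taken
with respect to counting measure.  Constants below are independent of
$a$ and $b$.

\begin{lemma}\label{lem:poisson}
If $w\colon G\to\R$ has mean zero, then the mean-zero solution of
$(I-M)u=w$ satisfies $\norm u_q\le C\norm w_q$.
\end{lemma}

\begin{proof}
Let $T=(I+M)/2$, and let $\Pi_0$ subtract the mean.  The norm of
$T^k\Pi_0$ is at most $2$ on $\ell_1$, and at most $(1-\gamma/2)^k$ on
$\ell_2$.  By the Riesz--Thorin theorem, it decays geometrically on
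$\ell_q$.  Now use $u=\frac12\sum_{k\ge0}T^kw$.
\end{proof}

\begin{proposition}\label{prop:orbit}
If $b$ is large in terms of $p$, then $\ell_p^{r|G|/2}$ contains an
equilateral set $F$ with $(\diam F)^p\le(2+C/|G|)(\rad F)^p$ and
$\rad F>0$.
\end{proposition}

\begin{proof}
Consider families $x=(x_s)_{s\in S}$ of real functions on $G$ with
$x_s(gs)=-x_s(g)$, normed by
$\norm x^p=\frac12\sum_s\norm{x_s}_p^p$.  They form a copy of
$\ell_p^{r|G|/2}$.  The group acts isometrically by left translation,
and zero is its only fixed vector.  Averaging a Chebyshev center over
$G$ shows that every orbit $Gx$ has radius $\norm x$.

For a function $u$ on $G$, put
\[
 v_s(g)=\frac{u(g)-u(gs)}r,\qquad
 x_s=\mathbf1_{\{1\}}-\mathbf1_{\{s\}}+v_s.
\]
Then $\sum_sv_s=(I-M)u$.  Suppose $\norm{v_s}_q\le\eps\le1/2$ for all
$s$.  With $\phi(\xi,\zeta)=|\xi-\zeta|^p-|\xi|^p-|\zeta|^p$, define
\[
 \Phi(g)=\norm{x-gx}^p-2\norm x^p
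   =\frac12\sum_s\sum_{k\in G}\phi\bigl(x_s(k),x_s(g^{-1}k)\bigr).
\]
Note that $\Phi(g)=\Phi(g^{-1})$.

The contribution of a given $s$ is $O(1)$ when $g=s$.  Let
$g\notin\{1,s\}$.  Since $\phi(\xi,\zeta)=-p\xi^{p-1}\zeta+O(\zeta^2)$
for $\xi\in[1/2,3/2]$ and $|\zeta|\le1/2$, the four terms
$k\in\{1,s,g,gs\}$ contribute
\[
 -p\bigl(v_s(g)+v_s(g^{-1})\bigr)
   +O\bigl(\eps|v_s(g)|+\eps|v_s(g^{-1})|\bigr).
\]
The other terms involve only $v_s$.  We bound them using
$|\phi(\xi,\zeta)|\le C(|\xi|^{p-1}|\zeta|+|\xi||\zeta|^{p-1})$.
By Young's convolution inequality, their sum has $\ell_q$ norm in $g$
at most $C\norm{v_s}_{p-1}^{p-1}\norm{v_s}_q\le C\eps^2$.
Put $R(1)=0$ and
\[
 R(g)=\Phi(g)+p\bigl((I-M)u(g)+(I-M)u(g^{-1})\bigr)\qquad(g\ne1).
\]
Summing over $s$, we have proved
\begin{equation}\label{eq:remainder}
 \norm R_q\le C_1\bigl(r^{1/q}+r\eps^2\bigr).
\end{equation}

Let $\mathcal B$ be the set of $w$ with $w(g)=w(g^{-1})$ and
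$\norm w_q\le2C_1r^{1/q}$.  For $w\in\mathcal B$ with mean $\bar w$,
let $u$ be the mean-zero solution of $(I-M)u=(w-\bar w)/(2p)$.
By Lemma~\ref{lem:poisson}, we may take $\eps=Cr^{1/q-1}$.  Since $q>1$,
large $b$ gives $\eps\le1/2$ and $r\eps^2\le r^{1/q}$.
By~\eqref{eq:remainder}, the continuous map $w\mapsto R$ sends
$\mathcal B$ into itself.  Brouwer's theorem gives a fixed point.
For that point, $\Phi(g)=\bar w$ for all $g\ne1$.  Thus $F=Gx$ is
equilateral, with $(\diam F)^p=2\norm x^p+\bar w$.

It remains to estimate $\bar w$.  The values of $x_s$ occur in opposite
pairs.  In the sum
\[
 \sum_g\Phi(g)=\frac12\sum_s\sum_{k,k'}\phi\bigl(x_s(k),x_s(k')\bigr)
\]
we may therefore replace $\phi(\xi,\zeta)$ by
$(\phi(\xi,\zeta)+\phi(\xi,-\zeta))/2$.  For $|\zeta|\le|\xi|\le2$, this
symmetric expression is at most
$C|\xi|^{p-2}\zeta^2\le C|\xi\zeta|^q$.  Hence
\[
 (|G|-1)\bar w=\sum_g\Phi(g)+2\norm x^p
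 \le C\sum_s\norm{x_s}_q^{2q}+Cr\le Cr.
\]
Since $(\rad F)^p=\norm x^p\ge2^{-p}r$, the proposition follows.
\end{proof}

\subsection{The two-sided estimate}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $b$ as in Proposition~\ref{prop:orbit}.  As $a$ varies, the
dimensions $r|G|/2$ form a geometric progression with ratio $3^8$.
The proposition and monotonicity in $n$ give the lower bound, after
enlarging $C$ to cover small $n$.

For completeness we include the classical upper bound, which uses an
interpolation argument of Williams and Wells~\cite{WilliamsWells}.
On the square of a probability space, consider the operator taking
$f(i,l)$ to $\frac12\E_l(f(i,l)-f(l,i))$.  Its norm is at most one on
$L_\infty$ and at most $2^{-1/2}$ on $L_2$, hence at most $2^{-1/p}$ on
$L_p$.  Let $F=\{x_1,\dots,x_N\}$, with $N\le n+1$ and $\diam F\le1$.
The minimax theorem gives a probability vector $\alpha$ with
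$(\rad F)^p=\min_o\sum_i\alpha_i\norm{x_i-o}_p^p$.  Take
$o=\sum_i\alpha_ix_i$, and apply the operator bound to each coordinate
of $x_i-x_l$.  This gives
\[
 (\rad F)^p\le\frac12\sum_{i,l}\alpha_i\alpha_l\norm{x_i-x_l}_p^p
 \le\frac12\Bigl(1-\sum_i\alpha_i^2\Bigr)\le\frac n{2(n+1)},
\]
which proves the upper bound.
\end{proof}

\end{document}
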